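\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\A}{\mathbf A} \nc{\Z}{\mathbf Z} \nc{\Q}{\mathbf Q} \nc{\N}{\mathbf N}
\nc{\Fp}{\mathbf F_p} \nc{\bP}{\mathbf P} \nc{\bC}{\mathbf C} \nc{\bT}{\mathbf T}
\nc{\bG}{\mathbf G} \nc{\Gm}{\mathbf G_{\mathrm m}} \nc{\one}{\mathbf 1}
\nc{\bH}{\mathbf H} \nc{\SH}{\mathbf{SH}} \nc{\sO}{\mathcal O} \nc{\Car}{\mathcal C}
\nc{\flf}{\mathrm{flf}} \nc{\gp}{\mathrm{gp}} \nc{\nis}{\mathrm{nis}}
\nc{\id}{\mathrm{id}} \nc{\pr}{\mathrm{pr}} \nc{\Sm}{\mathrm{Sm}}
\nc{\HH}{\mathrm{HH}} \nc{\THH}{\mathrm{THH}} \nc{\Hilb}{\mathrm{Hilb}}
\nc{\Lmot}{L_{\mathrm{mot}}} \nc{\Lhtp}{L_{\A^1}} \nc{\hook}{\hookrightarrow}
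\nc{\fa}{\mathfrak a}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}

\title{The localization theorem for finite flat transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that motivic $S^1$-spectra with finite flat transfers satisfy localization along any finite-dimensional closed subscheme whose residue fields $k$ of characteristic $p>0$ satisfy $[k:k^p]\le p^2$, and along any closed subscheme after inverting its residue characteristics. We show that the bound is optimal: every other field has an Artinian thickening for which localization fails, even $\bT$-stably.
\end{abstract}

\maketitle
\tableofcontents
\parskip 0.2cm

In this article we extend the localization theorem of Hoyois \cite[Theorem 10]{Hoy} from framed correspondences to \emph{finite flat correspondences}, i.e., to all spans $X\leftarrow Y\to X'$ whose left leg is finite locally free. Fix a ring of coefficients $\Lambda\subset\Q$. Call a field $k$ \emph{good} if it has characteristic $0$, or if it has characteristic $p$ and
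\[
p\in\Lambda^\times\qquad\text{or}\qquad [k:k^p]\le p^2.
\]
Let $i\colon Z\hook S$ be a closed immersion with open complement $j$, where $Z$ is finite-dimensional and has good residue fields. We prove that
\[
j_\sharp j^*\to\id\to i_*i^*
\]
is a cofiber sequence on the $\infty$-category $\SH^{S^1,\flf}(S)_\Lambda$ of $\Lambda$-local motivic $S^1$-spectra with finite flat transfers (see Theorem~\ref{thm:main}). For $\Lambda=\Z$, this applies when $Z$ has characteristic $0$, is a surface over a perfect field, or is of finite type over $\Z$ with fibers of dimension $\le 2$. The singularities of $Z$ and $S$ are arbitrary.

Conversely, every field that is not good is the residue field of an Artinian local ring for which localization fails, even after inverting the Tate sphere $\bT$ (see Theorem~\ref{thm:counter}). Nor can the theorem be stated for motivic spaces, as it is in the framed case (see Proposition~\ref{prop:unstable}).

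The argument of \cite{Hoy} also covers finite étale and finite syntomic transfers \cite[Remark 12]{Hoy}. It requires a smooth Hilbert scheme of points in every $\A^n$, which is not available here. Finite flat transfers were studied by Hoyois, Jelisiejew, Nardin, Totaro, and Yakerson \cite{HJNTY}, who identified the group completion of the unit with algebraic $K$-theory. Bachmann \cite{Bac} proved cancellation for them over perfect fields and, after inverting the exponential characteristic, identified the $\bT$-stable category with that of $\mathrm{kgl}$-modules. For Voevodsky's finite correspondences, $\bT$-stable localization over finite-dimensional Noetherian schemes, with the residue characteristics inverted, follows from recent work of Zhang \cite{Zhang}.

The exponent $2$ in our theorem comes from Fogarty's theorem that the Hilbert scheme of points of a smooth \emph{surface} is smooth. A Henselian form of Voevodsky's cancellation theorem reduces the problem to this case. The obstruction for larger fields is detected by topological cyclic homology.

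\section{Review of finite flat transfers}

We denote by $\bH^\flf(S)$, $\SH^{S^1,\flf}(S)$, and $\SH^\flf(S)$ the $\infty$-categories of motivic spaces, $S^1$-spectra, and $\bT$-spectra with finite flat transfers \cite{Bac}. In each case $\gamma_*$ forgets the transfers and $\gamma^*$ is its left adjoint. We write $\bG=(\Gm,1)$. Smooth schemes over an affine base are taken to be separated and of finite presentation, and presheaves are extended to pro-smooth schemes by continuity.

Let $S$ be affine. For $X\in\Sm_S$ and an $S$-scheme $V$, let $h(X)(V)$ be the groupoid of finite locally free $V$-schemes with an $S$-morphism to $X$. We regard its group completion $h(X)^\gp$ as a presheaf of connective spectra. On smooth affine $S$-schemes we have tautologically
\begin{equation}\label{eq:taut}
h(X)\simeq\colim_{(q,\pi)} q_\sharp\pi_*X_W.
\end{equation}
Here $q\colon V\to S$ is smooth and affine, $\pi\colon W\to V$ is finite locally free, and the morphisms of the indexing category are Cartesian squares.

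On presheaves that take finite sums to products, $\pi_*$ preserves sifted colimits as well as Nisnevich and motivic equivalences \cite[Proposition 2.11]{norms}. As in \cite[Propositions 3.2.14 and 3.2.15]{EHKSY1}, it follows that forgetting transfers commutes with $L_\nis$ and $\Lmot$. The same holds for finite syntomic transfers. Thus $\gamma_*$ is conservative and preserves sifted colimits, and the functor
\[
\Phi_S=\gamma_*\gamma^*\colon\SH^{S^1}(S)\to\SH^{S^1}(S)
\]
preserves colimits and sends $X_+$ to $\Lmot h(X)^\gp$. We let $E_S=\gamma_*\one\in\SH(S)$.

\begin{lem}\label{lem:projection}
Let $S$ be an affine scheme.
\begin{enumerate}
\item For every $A\in\SH(S)$, the map $E_S\otimes A\to\gamma_*\gamma^*A$ is an equivalence.
\item $E_S$ lies in the subcategory generated under colimits by the objects $q_\sharp\pi_*\one_W$, with $(q,\pi)$ as in \eqref{eq:taut}.
\end{enumerate}
\end{lem}

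\begin{proof}
For $Y\in\bH(S)$, set $h(Y)=\gamma_*\gamma^*(Y_+)$. Formula \eqref{eq:taut} remains valid, as both sides preserve sifted colimits. If $Y$ is pointed, $\gamma^*Y$ is the cofiber of $\gamma^*(*_+)\to\gamma^*(Y_+)$. Cofibers in a semiadditive $\infty$-category are bar constructions, so $\gamma_*\gamma^*Y\simeq|h(Y)\times h(*)^\bullet|$. Collapsing the contractible space $|h(*)\times h(*)^\bullet|$, we find
\begin{equation}\label{eq:bar}
\gamma_*\gamma^*Y\simeq\big|(h(Y)/h(*))\wedge h(*)^\bullet_+\big|,\qquad h(Y)/h(*)\simeq\colim_{(q,\pi)}q_\sharp\pi_*Y_W
\end{equation}
in $\bH_\bullet(S)$. Each step is natural for morphisms $Y_V\to Y'_V$ defined over a variable smooth $S$-scheme $V$. Hence these are equivalences of right-lax $\bH_\bullet(S)$-linear endofunctors.

For such an endofunctor $G$, let $\partial G(Y)$ be the spectrum associated with the prespectrum $(G(\bT^n\wedge Y))_n$. It comes with an assembly map $\partial G(S^0)\otimes\Sigma^\infty_\bT Y\to\partial G(Y)$. The construction $G\mapsto\partial G$ preserves colimits and smash products with a fixed space. The functors $\gamma_*$ and $\pi_*$ commute with $\Omega_\bT$ and with filtered colimits, hence with spectrification. Therefore $\partial$ sends $\gamma_*\gamma^*$ and $q_\sharp\pi_*(-)_W$ to their stable counterparts. For the latter, the assembly map is an equivalence by the smooth and proper projection formulas \cite{Ayoub}. Both assertions now follow from \eqref{eq:bar}, since the objects in (2) are closed under tensoring with smooth affine $S$-schemes.
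\end{proof}

\section{Homotopy invariance over an imperfect field}

We shall need strict homotopy invariance over imperfect fields. For framed presheaves this theorem is due to Garkusha and Panin \cite{GP} in the perfect case, following Voevodsky, and to Druzhinin \cite{Dru} in general. We include a direct proof for finite syntomic transfers.

In this section $k$ is an infinite field. \emph{Transfers} are finite syntomic transfers, and presheaves on $\Sm_k$ are additive. A \emph{function field} is the function field $k'$ of a connected smooth $k$-scheme. We construct correspondences with the following observation.
\begin{itemize}
\item[$(*)$] Let $A$ be a finite $B[t_1,\dots,t_d]$-algebra, let $P_l\in B[t_l]$ be monic of positive degree, and let $b_l\in A$. Then $A/(P_1^N+b_1,\dots,P_d^N+b_d)$ is finite over $B$ for $N\gg0$.
\end{itemize}
Indeed, choose module generators of $A$ and filter $A$ by the degree of the coefficients. Each $b_l$ raises the filtration by a bounded amount, so for large $N$ the relations lower the filtration of every term of high degree. Recall also that a finite $B$-scheme cut out by $d$ equations in a smooth $B$-scheme of relative dimension $d$ is syntomic.

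The next lemma is standard (cf.\ \cite{GP}).

\begin{lem}\label{lem:inj}
Let $G$ be an $\A^1$-invariant presheaf of abelian groups with transfers.
\begin{enumerate}
\item If $\varnothing\neq U'\subset U\subset\A^1_{k'}$ are open, then $G(U)\to G(U')$ is injective.
\item If $V$ is a local scheme of a smooth $k$-scheme, then $G(V)\to G(k(V))$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $U=D(P)$ and $U'=D(PP')$ with $P,P'\in k'[t]$ monic and coprime, and let $u\in\sO(U)$ be the coordinate. Let $g=1+(t-u)PP'\in\sO(U)[t]$. Choose a monic $f$ of degree $\deg g+1$ with $f\equiv t-u$ mod $P$ and $f\equiv1$ mod $P'$. The segment from $f$ to $(t-u)g$ defines a homotopy of correspondences from $U$ to $U$. So the identity acts on $G(U)$ as $\{f=0\}-\{g=0\}$, which factors through $U'$.

(2) Let $V=\Spec\sO_{X,v}$ with $X$ smooth, affine, and connected of dimension $d>0$, and let $D\subsetneq X$ be closed. A general linear projection $(t_1,\dots,t_d)$ is finite on $X$ and étale at $v$, and $(t_1,\dots,t_{d-1})$ is finite on $D$. On the relative curve $V\times_{\A^{d-1}}X$, the diagonal $\Delta$ is a Cartier divisor. Choose a monic $P\in\sO(V)[t_d]$ vanishing on $\Delta$ and on the preimage of $D$. Choose $b$ in the ideal of $\Delta$ that generates it along the semilocal scheme $\{P=0\}$. By $(*)$, the equation $P^N+1-\lambda+\lambda b=0$ defines a homotopy of correspondences from $V$ to $X$ for $N\gg0$. At $\lambda=0$ it avoids $D$. At $\lambda=1$ it is the sum of $\Delta$ and a correspondence avoiding $D$. Hence $G(X)\to G(V)$ factors through $G(X-D)$.
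\end{proof}

\begin{lem}\label{lem:generic}
Let $G\to M$ be a morphism of presheaves of abelian groups with transfers that is surjective on function fields. Suppose that $G$ is $\A^1$-invariant and that $M(X)\to M(k(X))$ is injective for all connected $X$. Then $M$ is $\A^1$-invariant.
\end{lem}

\begin{proof}
It suffices to show that every $x\in M(\A^1_{k'})$ is constant. It lifts to $G$ over some $U=D(P)$, with $P$ monic. Let $T$ be the affine space of pairs $(f,f')$ of monic polynomials of degree $\deg P+1$ that are congruent modulo $P$. The transfers of $x$ along $\{f=0\}$ and $\{f'=0\}$ are two elements of $M(T)$. On the dense open subset where $f$ is coprime to $P$, the segment from $f$ to $f'$ is a homotopy in $U$, so the two elements agree there. Hence they agree on $T$. Substituting $f=(t-u)P$ and $f'=(t-u')P$ gives $x(u)=x(u')$ on $U\times U$, and therefore on $\A^2_{k'}$.
\end{proof}

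\begin{prop}\label{prop:strict}
Let $G$ be an $\A^1$-invariant presheaf of abelian groups with transfers on $\Sm_k$. Then the presheaves $H^n=H^n_\nis(-,G)$ are $\A^1$-invariant.
\end{prop}

\begin{proof}
The case $n=0$ follows from Lemmas \ref{lem:inj}(2) and \ref{lem:generic}. We may thus assume that $G$ is a sheaf, that $n\ge1$, and that $H^j$ is $\A^1$-invariant for $j<n$. Affine spaces are taken over an arbitrary function field $k'$.

\emph{Step 1. If $z\in\A^c$ is a closed point and $1\le j\le n$, then $H^j_z(\A^c)\to H^j(\A^c)$ is zero.}
We may assume $c\geq 1$. Let $x\in H^j_z(\A^c)$. There is an affine étale neighborhood $e\colon X\to\A^c$ with $e^{-1}(z)=z$ on which $x$ is the boundary of some $x'\in H^{j-1}(X-z)$. Let $V$ be the Henselization of $X$ at $z$, and write $v$ for the canonical map $V\to X$. Choose a finite map $(t_1,\dots,t_c)\colon X\to\A^c$ and monic polynomials $P_l\in k'[t_l]$ vanishing at $z$. By $(*)$, for $N\gg0$ the equations
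\[
\big(P_l\cdot(P_l-\lambda P_l(v))\big)^N+e_l-e_l(v)=0\qquad(1\le l\le c)
\]
define a correspondence from $\A^1\times V$ to $X$. Over $z\in X$ they read $e(z)=e(v)$, so it restricts to a correspondence from $\A^1\times(V-z)$ to $X-z$.

At $\lambda=1$, it is étale over $V$ at the diagonal point $(z,z)$. It is therefore the sum of $v$ and a correspondence from $V$ to $X-z$. At $\lambda=0$, it is $e\circ v$ followed by the transpose of $g=(P_l^{2N}+e_l)_l\colon X\to\A^c$, which is finite by $(*)$. Since $H^{j-1}$ is $\A^1$-invariant, $x'$ and $g_*x'\in H^{j-1}(\A^c-z)$ agree on $V-z$ modulo $H^{j-1}(V)$. So $x$ is the boundary of $g_*x'$.

\emph{Step 2. Local cohomology.}
Let $Z=Z_1\times\dots\times Z_c$, where $Z_l\subset\A^1$ is finite with complement $U_l$. Then $R\Gamma_Z(\A^c,G)$ is the total fiber of the cube obtained by applying $R\Gamma(-,G)$ to the product of the inclusions $U_l\subset\A^1$. Consider the associated spectral sequence.

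For $0<j<n$, the presheaf $H^j$ is $\A^1$-invariant and vanishes on fields. It vanishes on all vertices of the cube by repeated use of Lemma~\ref{lem:inj}(1). By the same lemma, the row $j=0$ has cohomology only in degree $c$. This cohomology is the value at $k'$ of the iterated cokernel $G_Z$ of the cube $G(-\times\prod_l(U_l\subset\A^1))$, which is an $\A^1$-invariant presheaf with transfers. Together with Step 1, this shows:
\begin{itemize}
\item[(a)] $H^j_Z(\A^c)=0$ if $j\le n$ and $j\ne c$;
\item[(b)] $G_Z(k')\to H^n_Z(\A^n)$ is surjective.
\end{itemize}
By Gabber's presentation lemma \cite[Theorem 3.1.1]{CTHK}, the Henselization of a smooth $k$-scheme at a point $w$ of codimension $c$ is that of some $\A^c_{k'}$ at a closed point. So (a) implies that $H^n_w=0$ unless $c=n$.

\emph{Step 3. Conclusion.}
By the coniveau spectral sequence and Gabber's lemma again, it suffices to show that the restriction to the origin
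\[
H^n_{Z\times\A^1}(\A^c\times\A^1)\to H^n_Z(\A^c)
\]
is injective for all $c\ge0$ and all $Z$ as above. By Step 2, the source vanishes unless $c\in\{n-1,n\}$.

If $c=n-1$, every class comes from $H^n_{Z\times Z'}(\A^n)$ for some finite $Z'\subset\A^1$. By (b), this group consists of boundaries of classes supported on $Z\times(\A^1-Z')$, so the source vanishes again.

If $c=n$, consider the presheaf with transfers $M(X)=H^n_{Z\times X}(\A^n\times X)$ on $\Sm_{k'}$. It injects into its generic values, because $H^n_w=0$ in codimension $>n$. By (b), Lemma~\ref{lem:generic} applies to $G_Z\to M$.
\end{proof}

\begin{cor}\label{cor:suslin}
Let $G$ be a presheaf of connective spectra with transfers on $\Sm_k$. Then $\Lhtp G\to\Lmot G$ is an equivalence on $\Gm^a\times\Spec k'$ for every $a\ge0$ and every function field $k'$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:strict} gives $\Lmot G=L_\nis\Lhtp G$. The homotopy presheaves of the cofiber are thus $\A^1$-invariant presheaves with transfers that vanish on function fields. We conclude by Lemma~\ref{lem:inj}(1).
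\end{proof}

\section{The localization theorem for finite flat transfers}

Let $S$ be affine and let $s\colon\Spec k\to S$ be a morphism with $k$ an infinite field. Equivalences in $\SH^{S^1}(k)$ are detected on function fields \cite{Morel}. We compute the value of a pullback along $s$ at such a field $k'$ using Henselized simplices, in the spirit of Levine's tubular neighborhoods \cite{Levine}.

Choose a polynomial $\sO(S)$-algebra $B$ with a surjection onto $k'$. Let $D_a^n$ be the Henselization of $\Gm^a\times\Delta^n_B$ along the \emph{special fiber} $\bar D^n_a=\Gm^a\times\Delta^n_{k'}$. Then $D^\bullet_a$ is a cosimplicial pro-smooth affine $S$-scheme.

\begin{lem}\label{lem:hensel}
The functor $G\mapsto|G(D_a^\bullet)|$ inverts $\A^1$-equivalences of presheaves on affine $S$-schemes. If $G$ is a smooth algebraic stack with quasi-affine diagonal, then $|G(D_a^\bullet)|\simeq|G(\bar D_a^\bullet)|$.
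\end{lem}

\begin{proof}
Every simplicial module over $\sO(\Delta^\bullet_\Z)$ is contractible. Our functor therefore contracts $\A^1$. It also preserves colimits and finite products, whence the first claim.

For the second, $G$ is left Kan extended from smooth algebras by Mathew's criterion \cite[Proposition A.0.4]{EHKSY3}, so we may assume that $G$ is a smooth affine scheme. The map $\sO(D_a^\bullet)\to\sO(\bar D_a^\bullet)$ is surjective with contractible kernel. Its relative matching maps are thus surjective, and their kernels are Henselian ideals. Points of $G$ lift along such surjections \cite[Théorème I.8]{Gruson}, so $G(D_a^\bullet)\to G(\bar D_a^\bullet)$ is a trivial Kan fibration.
\end{proof}

\begin{lem}\label{lem:stalk}
Let $G$ be a presheaf of connective spectra with finite syntomic transfers on $\Sm_S$. Then restriction to the special fiber induces an equivalence
\[
|G(D_a^\bullet)|\simeq(s^*\Lmot G)(\Gm^a\times\Spec k').
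\]
\end{lem}

\begin{proof}
Both sides preserve colimits in $G$. We may thus assume that $G$ is the group completion of the stack of finite syntomic schemes with a map to some $X\in\Sm_S$. This stack is smooth with quasi-affine diagonal, hence left Kan extended from smooth algebras \cite{EHKSY3}. Its pullback along $s$ is therefore the analogous stack over $k$. The result follows from Lemma~\ref{lem:hensel} and Corollary~\ref{cor:suslin}.
\end{proof}

\begin{prop}\label{prop:surface}
For $X=\Gm^2$, the map $s^*\Phi_S(X_+)\to\Phi_k(X_+)$ is an equivalence.
\end{prop}

\begin{proof}
Let $M=|h(X)(D_0^\bullet)|$ and $\bar M=|h(X)(\bar D_0^\bullet)|$. By Lemma~\ref{lem:stalk} and Corollary~\ref{cor:suslin}, we must show that $M^\gp\simeq\bar M^\gp$. The idea is to write every correspondence to $X$ as a difference of two closed subschemes of $X$.

A point of $h(X)$ over a ring $R$ is an algebra $A$ over $O=R[u^{\pm1},v^{\pm1}]$ that is finite locally free over $R$. For $r\ge2$, let $h_r$ classify such an $A$ together with an $R$-linear surjection $R^r\to A$. The map $\colim_rh_r\to h(X)$ is a base change of the map from the infinite Grassmannian to the stack of vector bundles. Hence it is an $\A^1$-equivalence on affine schemes \cite[\S4]{HJNTY}. We accordingly write $M=\colim_r M_r$ and $\bar M=\colim_r\bar M_r$.

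Given a point of $h_r$, let $f(u)$ and $g(v)$ be the characteristic polynomials of $u$ and $v$ on $A$, and let $I'=(f,g)^{r-1}\subset O$. The module $I'/(f,g)I'$ is free over $O/(f,g)$ on the $r$ monomials of degree $r-1$ in $f$ and $g$. Since $f$ and $g$ kill $A$, we obtain an $O$-linear surjection $I'\to A$. Let $I$ be its kernel. Then $O/I$ and $O/I'$ are finite locally free over $R$, so they define a map
\[
h_r\to\Hilb(X)\times\Hilb(X).
\]

We now use two degenerations of the kind introduced in \cite{HJNTY}. The algebra $O/I$ is a square-zero extension of $O/I'$ by $A$. Pushing it out along multiplication by $\lambda$ on $A$ deforms it to the trivial extension $O/I'\oplus A$. The product
\[
(b,a)(b',a')=(bb',\,ba'+b'a+\lambda aa')
\]
deforms the trivial extension to $O/I'\times A$. Hence $O/I$ and $O/I'\times A$ are $\A^1$-homotopic as maps $h_r\to h(X)$.

The scheme $\Hilb(X)$ is smooth \cite[\S2]{Fogarty}, so Lemma~\ref{lem:hensel} applies to it. The difference $[O/I]-[O/I']$ thus defines a map of spaces $\bar M_r\to M^\gp$ such that
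\[
M_r\to\bar M_r\to M^\gp\qquad\text{and}\qquad\bar M_r\to M^\gp\to\bar M^\gp
\]
are the canonical maps. We also see that the image of $\pi_0M$ is cofinal in $\pi_0\bar M$. By the group completion theorem, $H_*(M^\gp)\to H_*(\bar M^\gp)$ is then the localization of $H_*(M)\to H_*(\bar M)$ at $\pi_0M$. As $r$ varies, the first composites show that it is injective and the second that it is surjective. A homology equivalence of infinite loop spaces is an equivalence.
\end{proof}

The next proof adapts Voevodsky's argument \cite{Voe}, which Bachmann \cite{Bac} carried out for finite flat transfers over a perfect field.

\begin{prop}[Henselian cancellation]\label{prop:cancel}
For every $A\in\SH^{S^1}(S)$, the map $s^*\Phi_S(A)\to\Omega_\bG s^*\Phi_S(\bG\otimes A)$ is an equivalence.
\end{prop}

\begin{proof}
We may assume that $A=X_+$. Let
\[
M_a=\pi_*|h(\Gm^a\times X)(D_a^\bullet)|^\gp.
\]
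By Lemma~\ref{lem:stalk}, it has $\tilde M_a=\pi_*(\Omega^a_\bG s^*\Phi_S(\bG^{a}\otimes A))(k')$ as a summand. For $1\le l\le a+1$, let $\sigma_l\colon M_a\to M_{a+1}$ be the product, in position $l$, with the identity of $\Gm$ minus its constant endomorphism $1$. We must show that $\sigma_1\colon\tilde M_0\to\tilde M_1$ is bijective.

Let $Y$ be a finite flat correspondence from $D^m_{1+a}$ to $\Gm^{1+a}\times X$. Let $t$ and $f$ be the first coordinates of its source and target, and let $Y_n=\{t^n=f\}\subset Y$. We claim that $Y_n$ is finite locally free over $D=D^m_a$ for $n\gg0$.

Descend $Y$ and $f$ to an affine étale neighborhood of the special fiber in $\Gm\times D$. This exhibits $Y_n$ as the Henselization of an affine $D$-scheme $Y_n'$ of finite presentation. On the special fiber, the norm of $f$ is a unit times a power of $t$. For $n\gg0$, the norm of $t^n-f$ there is thus a Laurent polynomial in $t$ whose extreme coefficients are units. So the special fiber of $Y_n'$ is finite, and $Y_n'\to D$ is flat along it by the fiberwise criterion. As $D$ is Henselian along $\bar D^m_a$, Zariski's main theorem splits $Y_n'$ into a finite $D$-scheme and a scheme with empty special fiber. The first summand is $Y_n$, which proves the claim.

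Henselization commutes with finite base change. Hence, once $Y_n$ is finite locally free, its formation commutes with the simplicial operators and with the insertion of further factors $\Gm$. The correspondences for which this holds for all $n\ge N$ therefore form a simplicial submonoid, and these submonoids are exhaustive as $N\to\infty$. We obtain a homomorphism
\[
\rho\colon M_{1+a}\to\textstyle\prod_nM_a\big/\bigoplus_nM_a,\qquad Y\mapsto(Y_n)_n,
\]
with $\rho\sigma_{l+1}=\sigma_l\rho$. The $n$th component of $\rho\sigma_1$ is multiplication by $[\mu_{n-1}]-[\mu_n]$. This is $-1$, by the linear homotopies from $t^n-1$ to $t^{n-1}(t-1)$ and from $t^{n-1}$ to $t^{n-1}-1$. So $\sigma_1$ is injective, and by symmetry so is every $\sigma_l$.

Let $x\in\tilde M_1$. The cyclic permutation of $\bG^{3}$ is the identity in $\SH^{S^1}$, so $\sigma_3\sigma_2x=\sigma_1\sigma_2x$. Applying $\rho$ gives $\sigma_2\sigma_1\rho x=-\sigma_2x$. Hence $x=-\sigma_1(\rho x)_n$ for $n\gg0$.
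\end{proof}

Call a scheme \emph{good} if it is locally of finite Krull dimension with good residue fields, or if all its positive residue characteristics are invertible in $\Lambda$.

\begin{prop}\label{prop:bc}
Let $f\colon T\to S$ be a morphism of schemes with $T$ good. Then
\[
f^*\gamma_*\to\gamma_*f^*\colon\SH^{S^1,\flf}(S)_\Lambda\to\SH^{S^1}(T)_\Lambda
\]
is an equivalence. The same holds for $\bT$-spectra.
\end{prop}

\begin{proof}
The second statement follows from the first by working levelwise. For the first, we may assume that $S$ and $T$ are affine. It is enough to show that $f^*\Phi_S(A)\to\Phi_T(f^*A)$ is a $\Lambda$-local equivalence for all $A$.

Suppose that $f=s\colon\Spec k\to S$ with $k$ infinite. Apply Proposition~\ref{prop:cancel} and Lemma~\ref{lem:projection}(1) to $s$ and to the identity of $\Spec k$. They identify our map with $\Omega^\infty_\bG(\epsilon\otimes s^*A)$, where
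\[
\epsilon\colon s^*E_S\to E_k.
\]
Assume first that $k$ has characteristic $0$ or that $[k:k^p]\le p^2$. By Proposition~\ref{prop:surface}, $\Omega^\infty_\bG(\epsilon\otimes\bG^2)$ is an equivalence. To conclude that $\epsilon$ is an equivalence, it suffices to show that the source and target of $\epsilon\otimes\bG^2$ are effective.

By Lemma~\ref{lem:projection}(2) and proper base change, we need only treat the objects $q_\sharp\pi_*\one_W$ over $k$. Embed $W$ in $U=\A^n_V$. Then
\[
q_\sharp\pi_*\one_W\simeq\Sigma^{\infty-n}_\bT\, U/(U-W).
\]
Every point $w\in W$ has codimension $\ge n$ in $U$. The kernel of $\mathfrak m_w/\mathfrak m_w^2\to\Omega_{U/k}\otimes k(w)$ is $H_1(L_{k(w)/k})$. This vanishes in characteristic $0$ and otherwise embeds in $\Omega_{k/\Fp}\otimes k(w)$, so it has dimension $\le2$. Near $w$, the closure $W'$ of $w$ therefore lies in a smooth subscheme $U'\subset U$ of codimension $c\ge n-2$ with trivial normal bundle. By purity, $U/(U-W')$ is there stably equivalent to $\bT^c\wedge U'/(U'-W')$. By Noetherian induction on $W$, the spectrum of $U/(U-W)$ is $(n-2)$-effective, as required.

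If $p\in\Lambda^\times$, pullback to the perfect closure is an equivalence on $\SH(-)_\Lambda$ \cite{EK}. So $\epsilon\otimes\Lambda$ is an equivalence by the previous case and 2-out-of-3. If $k$ is finite, we reduce in the same way to $k(t)$. Pullback to this field is conservative on $\SH^{S^1}(k)$ because homotopy sheaves are unramified \cite{Morel}.

If $T$ is finite-dimensional, the pullbacks to its points are jointly conservative on $\SH^{S^1}(T)$, by the argument of \cite[Corollary 14]{Hoy}. We conclude by 2-out-of-3 again.

Finally, suppose that the positive residue characteristics of $T$ are invertible in $\Lambda$, and let $A=X_+$. Write $f$ as a cofiltered limit of morphisms $T_\alpha\to S_\alpha$ of finite-dimensional affine schemes, where $T_\alpha$ has the same property and $X$ is defined over $S_\alpha$. Since $h(X)$ is locally of finite presentation, our map is the colimit of the pullbacks of the corresponding maps over $T_\alpha$.
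\end{proof}

\begin{thm}[Finite flat localization]\label{thm:main}
Let $S$ be a scheme, $i\colon Z\hook S$ a closed immersion with $Z$ good, and $j$ the inclusion of its complement. Then $i_*\colon\SH^{S^1,\flf}(Z)_\Lambda\to\SH^{S^1,\flf}(S)_\Lambda$ is fully faithful, and
\[
j_\sharp j^*\to\id\to i_*i^*
\]
is a cofiber sequence of endofunctors of $\SH^{S^1,\flf}(S)_\Lambda$. The same holds for $\SH^\flf(-)_\Lambda$.
\end{thm}

\begin{proof}
The functor $\gamma_*$ is exact and conservative, and it commutes with $j^*$ and $i_*$. By Proposition~\ref{prop:bc}, it also commutes with $i^*$. Without transfers, $i^*i_*\simeq\id$ and the pair $(i^*,j^*)$ is conservative, by the stable form of the theorem of Morel and Voevodsky \cite[\S3 Theorem 2.21]{MV}, \cite[Theorem 1]{Hoy}. Both facts therefore hold with transfers. It remains to note that $j^*$ and $i^*$ send the given sequence to $j^*\to j^*\to0$ and $0\to i^*\to i^*$.
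\end{proof}

\begin{rem}
In particular, $\SH^\flf(-)_\Lambda$ satisfies the axioms of \cite[\S1.4.1]{Ayoub} on schemes whose positive residue characteristics are invertible in $\Lambda$, so the six operations are available there.
\end{rem}

\section{Optimality of the localization theorem}

Fix a prime $p$. Let $C=\Z[a_1,a_2,a_3]_{(p)}$ and $k=C/p$, and let $I$ range over $\{0,\dots,p-1\}^3$. Our counterexample is the Artinian local ring $R=P/J$ with residue field $k$, where
\begin{gather*}
P=C[x,(y_I)_I]/(p^2,\ x^{p+1},\ y_I^{p+1}),\\
J=\big(px,\quad py_I\ (I\ne0),\quad x^py_I^{p-1},\quad x^{p-1}y_I^p+a^Ipy_0\big).
\end{gather*}
It is designed so that $K_3$ maps onto the unipotent group $\sum_Ia^Ic_I^p=c_0$. This group, studied by Rosengarten \cite{Ros}, contains no affine line but many rational curves.

Below, $B$ is a smooth $C$-algebra, $\bar B=B/p$, and $B_R=B\otimes_CR$. Differential forms are absolute unless indicated otherwise, and $\Car$ is the Cartier operator. Consider the bigraded ring
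\[
Q=\Fp[x,y]/\fa,\qquad\fa=(x^{p+1},\ y^{p+1},\ x^py^{p-1},\ m),\qquad m=x^{p-1}y^p.
\]
Let $\pr_I\colon R\to k\otimes Q$ send $x$ to $x$, $y_I$ to $y$, and the other variables to $0$.

We define $\ell\colon\HH_3(Q/\Fp)\to\Fp$ as the boundary map to the relative group $\HH_2(\Fp[x,y],\fa)$, followed by the coefficient of $1\otimes m\otimes x$. This makes sense because the normalized relative complex vanishes above degree $2$ in weight $(p,p)$. Explicitly, $\ell$ takes the value $-1$ on the tensors of monomials $1\otimes m_1\otimes m_2\otimes x$ with $m_1m_2=m$, and $0$ on all others.

To a class $z\in K_n(\bar B\otimes Q)$ with $n\geq 3$ we attach two forms
\[
\theta(z),\ \alpha(z)\in\Omega^{n-3}_{\bar B}.
\]
The first is the image of the Dennis trace of $z$ under $\id\otimes\ell$. For the second, recall that $\THH_*(\bar B)=\Omega^*_{\bar B}[\mu]$ with $|\mu|=2$ \cite{Hes}. The weight $(1,1)$ part of $\THH_*(\bar B\otimes Q)$ is free over this ring on $xy$, $y\,dx$, $x\,dy$, and $dx\,dy$. We let $\alpha(z)$ be the coefficient of $\mu\,y\,dx$ in the trace of $z$.

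The following computation is modeled on that of Hesselholt and Madsen for truncated polynomial algebras \cite{HM}.

\begin{lem}\label{lem:frob}
The form $\theta(z)$ is closed, and $\alpha(z)=\kappa\,\Car\theta(z)$ for some $\kappa\in\Fp^\times$ depending only on $n$.
\end{lem}

\begin{proof}
Since $Q$ is a pointed monoid algebra, $\THH(\bar B\otimes Q)=\THH(\bar B)\otimes\bigvee_wN_w$, where $N_w$ is the weight $w$ part of the cyclic bar construction. The cyclotomic Frobenius is the product of the Frobenius $\varphi$ of $\THH(\bar B)$ with the maps $\Delta\colon N_w\to N_{pw}^{C_p}$ \cite{HM}, \cite[\S IV.3]{NS}. Concretely, $N_w=X_w/A_w$, where $X_w$ is the space of $\N^2$-valued divisors of degree $w$ on the unit circle and $A_w$ is the locus where some multiplicity lies in $\fa$. The map $\Delta$ replaces each point by its $p$th roots.

Thus $N_{(1,1)}=(S^1\times S^1)_+$. In $A_{(p,p)}$, all but at most one of the $2p$ points lie at the same place $v$. This space is a union of two tori, according as the remaining point is an $x$ or a $y$. Let $b\colon X_{(p,p)}\to S^1$ be the product of the positions of the $x$'s, which is $C_p$-invariant. The map $(b,v)\colon A_{(p,p)}\to S^1\times S(\bC)$ is a homeomorphism on the first torus and has degree $0$ on the second. Passing to mapping cones, we get a $C_p$-equivariant map
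\[
g\colon N_{(p,p)}\to S^1\wedge S^\bC
\]
that induces $\pm\ell$ on $H_3$. Up to a rotation, $g\Delta$ is the projection to the first circle followed by $S^0\subset S^\bC$.

Let $H=\HH(\bar B/\Fp)$ and let $\tau\in\pi_{-2}\Fp^{hC_p}$ be the Euler class of $\bC$. Let $\sum_l\mu^l\alpha_l$ be the coefficient of $y\,dx$ in the trace of $z$, so that $\alpha_1=\alpha(z)$. The trace lifts to $\mathrm{TC}$. Hence its weight $(p,p)$ part lifts to the $C_p$-homotopy fixed points, and in the Tate construction this lift equals the Frobenius of the weight $(1,1)$ part. Applying $g$ and the Thom isomorphism, we find a lift of $\pm\theta(z)$ to $\pi_{n-3}H^{hC_p}$ whose image in $\pi_{n-3}H^{tC_p}$ is
\[
\tau\sum_l\varphi(\mu)^l\varphi(\alpha_l).
\]

In the homotopy fixed point and Tate spectral sequences of $H$, the differential $d_2$ is $\tau$ times the de Rham differential. So $\theta(z)$ is closed, and the Tate $E_3$-page is $\hat H^*(C_p,\Fp)\otimes H^*_{\mathrm{dR}}(\bar B)$. For $f\in\bar B$, the classes $\varphi(f)$ and $\varphi(df)$ lift to homotopy fixed points with underlying forms $f^p$ and $f^{p-1}df$, as one sees from $\Delta$ for the monoid $\N$. By the Cartier isomorphism, the Tate spectral sequence degenerates at $E_3$ and $\varphi(\omega)$ is detected by $\Car^{-1}\omega$. Finally, $\varphi(\mu)$ is a unit \cite[\S IV.4]{NS}, so its image in $\pi_2\Fp^{tC_p}$ is a nonzero multiple of $\tau^{-1}$. Comparing leading terms gives $\alpha_l=0$ for $l\ge2$, and then the desired formula.
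\end{proof}

\begin{lem}\label{lem:linear}
There is a $\kappa'\in\Fp$, depending only on $n$, such that for all $z\in K_n(B_R)$,
\[
\textstyle\sum_Ia^I\theta(\pr_Iz)=\kappa'\alpha(\pr_0z)\quad\text{in }\Omega^{n-3}_{\bar B/k}.
\]
\end{lem}

\begin{proof}
We use derived Hochschild homology and cohomology over $C$. Let $R'$ be the quotient of a polynomial $C$-algebra by an ideal $J'$. A linear map $\delta$ from $J'$ to an $R'$-module $M$ defines a square-zero extension. Its class $[\delta]\in\HH^2(R'/C;M)$ is linear in $\delta$ and natural in the presentation.

Let $M=k[y]/y^2$, with $x$ acting by $0$. We have the derivation $\partial_x\colon k\otimes Q\to M$. Define two linear maps $\delta_1,\delta_2$ from the ideal $(p)+\fa\subset C[x,y]$ to $M$: set $\delta_1(p)=1$ and $\delta_2(m)=y$, and let each vanish on the other four generators. Evaluating on the defining relations of $R$, we see that
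\[
\delta_1\pr_0=\textstyle\sum_Ia^I\delta_2\pr_I.
\]
Let $\ell_e\colon\HH_3(k\otimes Q/C)\to k$ be the coefficient of $y$ in the pairing with $[\delta_e]\cup\partial_x$. As $\delta_2$ takes values in $ky$, only the constant term of $\partial_x$ enters into $\ell_2$, and this term has the same pullback along all the $\pr_I$. Hence $\ell_1\pr_0=\sum_Ia^I\ell_2\pr_I$ on $\HH_3(R/C)$.

The explicit formula for $\ell$ shows that $\ell_2$ is induced by $\pm\ell$. The functional $\ell_1$ is defined over $\Z$ and concentrated in weight $(1,1)$, where $\HH_3$ has the basis $\mu\,y\,dx$, $\mu\,x\,dy$. It kills the second element since $xM=0$. We conclude by applying the Künneth formula $\HH_*(B_R/C)=\Omega^*_{B/C}\otimes_C\HH_*(R/C)$ to the trace of $z$.
\end{proof}

Let $\beta=\dlog a_1\wedge\dlog a_2\wedge\dlog a_3$, and define
\[
\eta\colon K_n(B_R)\to\Omega^n_{\bar B},\qquad\eta(z)=\beta\wedge\textstyle\sum_Ia^I\theta(\pr_Iz).
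\]
This homomorphism is natural in $B$, and $\eta(z\cdot\{u\})=\pm\eta(z)\wedge\dlog u$ for $u\in B^\times$.

\begin{lem}\label{lem:class}
If $c_I\in B$ satisfy $\sum_Ia^Ic_I^p\equiv c_0$ mod $p$, then there exists $\zeta\in K_3(B_R)$ with $\eta(\zeta)=c_0\beta$.
\end{lem}

\begin{proof}
We use Dennis--Stein symbols in $K_2(B\otimes_CP)$, with the relations
\[
\langle u,w\rangle+\langle v,w\rangle=\langle u+v-uvw,w\rangle,\qquad\langle u,vw\rangle=\langle uv,w\rangle+\langle uw,v\rangle,\qquad \langle 1,w\rangle=0
\]
\cite[III.5.11]{Kbook}. Let $z_I=c_Iy_I$, and let $h_I$ be the value of the polynomial $(1-(1-t)^p)/t$ at $t=xz_I$. Then
\[
0=p\langle1,xz_I\rangle=\langle h_I,xz_I\rangle=\langle h_Ix,z_I\rangle+\langle h_Iz_I,x\rangle.
\]
Note that $h_Ix\in(px,x^py_I^{p-1})$ lies in the ideal generated by $J$. By the first relation, $\sum_I\langle h_Iz_I,x\rangle=\langle g,x\rangle$, where modulo $J$
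\[
g\equiv\sum_Ih_Iz_I\equiv pc_0y_0+(-1)^{p-1}\sum_Ic_I^px^{p-1}y_I^p\equiv py_0\Big(c_0-\sum_Ia^Ic_I^p\Big)\equiv0.
\]
So $\langle g,x\rangle+\sum_I\langle h_Ix,z_I\rangle$ is a sum of symbols relative to $J$ that vanishes in the absolute $K_2$. It is thus the boundary of some $\zeta\in K_3(B_R)$.

The Dennis trace of a relative symbol $\langle u,v\rangle$ is $(1-uv)^{-1}(1\otimes u\otimes v-1\otimes v\otimes u)$, up to a universal sign. Indeed, the universal pair $(\Z[u,v,(1-uv)^{-1}],(u))$ is split and smooth, so this can be checked in $\Omega^2$ after inverting $v$, where the symbol is $\pm\{1-uv,v\}$. Now reduce modulo $p$ and the $y_{I'}$ with $I'\neq I$. Our relative class becomes
\[
\langle c_I^pm,x\rangle+\langle c_I^{p-1}x^py^{p-1},c_Iy\rangle
\]
over $\bar B[x,y]/(x^{p+1},y^{p+1})$, a truncation that does not affect weight $(p,p)$. Hence $\theta(\pr_I\zeta)=\pm c_I^p$ with a sign independent of $I$, and $\eta(\pm\zeta)=c_0\beta$.
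\end{proof}

Let $\nu(n)\subset\Omega^n$ be the sheaf of closed forms fixed by $\Car$.

\begin{lem}\label{lem:log}
The map $\eta$ takes values in $\nu(n)(\bar B)$.
\end{lem}

\begin{proof}
The forms $a^I\beta$ are closed, and they are exact for $I\ne0$. By Lemma~\ref{lem:frob}, $\eta(z)$ is therefore closed and $\Car\eta(z)=\beta\wedge\Car\theta(\pr_0z)$. Multiplication by $\beta$ factors through $\Omega^*_{\bar B/k}$. Lemmas \ref{lem:frob} and \ref{lem:linear} thus give $\eta(z)=\kappa\kappa'\Car\eta(z)$.

To find the constant, take $B=C[t_4^{\pm1},\dots,t_n^{\pm1}]$. Let $\zeta$ be given by Lemma~\ref{lem:class} with $c_0=1$ and $c_I=0$ for $I\neq 0$. Then $\eta(\zeta\cdot\{t_4,\dots,t_n\})$ is nonzero and fixed by $\Car$, so $\kappa\kappa'=1$.
\end{proof}

If $M$ is a module over $B_R[s_1^{\pm1},\dots,s_n^{\pm1}]$ that is finite projective over $B_R$, tensoring with $M$ sends the symbol $\{s_1,\dots,s_n\}$ to a class $N(M)\in K_n(B_R)$. Let
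\[
A_e=R[s_1,s_2,s_3]/\big((s_l^p-a_l)^e:l=1,2,3\big).
\]

\begin{lem}\label{lem:module}
For some $e$, there is an $A_e$-module $M$, finite free over $R$, with $\eta(N(M))\ne0$.
\end{lem}

\begin{proof}
Let $W_l=\{s_l^p=a_l\}\subset\bP^1_C$, let $U_l$ be its complement, and let $\Spec B=U_1\times U_2\times U_3$. On $U_l$, consider the functions
\[
c_{l,0}=\frac{a_l}{a_l-s_l^p},\qquad c_{l,r}=\frac{s_l^{p-r}}{a_l-s_l^p}\quad(0<r<p).
\]
From $(u-v)^{p-1}\equiv\sum_ru^rv^{p-1-r}$ we get $\sum_ra_l^rc_{l,r}^p\equiv c_{l,0}$ mod $p$. So Lemma~\ref{lem:class} applies to $c_I=\prod_lc_{l,I_l}$ and yields $\zeta\in K_3(B_R)$. The function $c_0$ equals $1$ at the origin and vanishes at the other points of $\{0,\infty\}^3$. The alternating sum $\zeta'\in K_3(R)$ of the values of $\zeta$ at these eight points therefore satisfies $\eta(\zeta')=\beta$.

Let $X$ be a smooth $R$-scheme and let $z$ be a $K$-theory class on $U_l\times X$, possibly with support in a closed subset of $X$. Its boundary $\partial_lz$ along $W_l$ satisfies the reciprocity law
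\[
\pr_{X*}(\partial_lz\cdot\{s_l\})=\pm(z|_0-z|_\infty).
\]
Indeed, the boundaries of $z\cdot\{s_l\}$ along $W_l$, $0$, and $\infty$ add up to zero on $\bP^1\times X$. Applying this three times, we see that $\pm\zeta'$ is the pushforward of $\xi\cdot\{s_1,s_2,s_3\}$, where $\xi=\partial_3\partial_2\partial_1\zeta$. The element $\xi$ is the class of a perfect complex $F$ on $\Gm^3\times\Spec R$ supported on $W_1\times W_2\times W_3$.

The complex $F$ is perfect over $R$, say of homological Tor-amplitude $[u,v]$. Since $F\simeq\colim_eR\mathrm{Hom}(A_e,F)$, some map $A_e^r[u]\to F$ is surjective on $H_u$. If $u<v$, its cone has Tor-amplitude $[u+1,v]$. By induction, $\xi$ is a linear combination of classes of $A_e$-modules that are finite free over $R$. One of them has the required property.
\end{proof}

\begin{thm}[Failure of localization]\label{thm:counter}
Let $k_1$ be a field of characteristic $p\notin\Lambda^\times$ with $[k_1:k_1^p]\ge p^3$. Then there is an Artinian local ring $R_1$ with residue field $k_1$ such that neither of the functors
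\[
i^*\colon\SH^{S^1,\flf}(R_1)_\Lambda\to\SH^{S^1,\flf}(k_1)_\Lambda,\qquad i^*\colon\SH^\flf(R_1)_\Lambda\to\SH^\flf(k_1)_\Lambda
\]
is faithful on homotopy categories. In particular, localization fails in both theories for $i\colon\Spec k_1\hook\Spec R_1$.
\end{thm}

\begin{proof}
Let $M$ be as in Lemma~\ref{lem:module}. Since $A_1\otimes_Rk$ is a field, $M\otimes_Rk$ has a composition series whose associated graded module is $A_1^r\otimes_Rk$ for some $r$. The trivial square-zero extensions $A_e\oplus M$ and $A_e\oplus A_1^r$ are finite flat correspondences from $\Spec R$ to $\Gm^3$. Let
\[
\chi\colon\one\to\gamma^*(\Gm^3)_+
\]
be their difference. The Rees module of the composition series is a homotopy between the two correspondences over $k$. So $\chi$ vanishes over $k$. On the other hand, $N(A_1)$ comes from $K_3(C)$, whose trace has weight zero. Hence $\eta N(\chi)=\eta N(M)\ne0$ in $\Omega^3_k$.

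For $n\ge3$, Lemma~\ref{lem:log} shows that $\eta N$ defines a morphism
\[
h(\Gm^n)^\gp(B_R)\to\nu(n)(\bar B)\to R\Gamma_\nis(\Spec\bar B,\nu(n))
\]
of presheaves of spectra on smooth affine $C$-schemes. The target is an $\A^1$-invariant Nisnevich sheaf, since $\nu(n)[-n]$ is the motivic complex $\Z/p(n)$ \cite{GL}. Pushforward along the finite morphism $\Spec R\to\Spec C$ preserves motivic equivalences \cite[Proposition 2.11]{norms}. So our morphism factors through $\Phi_R((\Gm^n)_+)(B_R)$.

Suppose that $\bar B\ne0$ and that $\chi$ vanishes in $\SH^\flf(B_R)_\Lambda$. By compactness, a prime-to-$p$ multiple of $\chi\otimes\bG^d$ vanishes in $\SH^{S^1,\flf}(B_R)$ for some $d$. This is a virtual correspondence from $\Gm^d\times\Spec B_R$ to $\Gm^{3+d}$. Its image under $\eta N$ is a unit times
\[
\eta N(M)\wedge\dlog t_1\wedge\dots\wedge\dlog t_d,
\]
which is nonzero because $\bar B$ is smooth over $k$. This is a contradiction.

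Finally, a choice of three $p$-independent elements makes $k_1$ a separable extension of $k$. A Cohen ring $C_1$ of $k_1$ is then a filtered colimit of smooth $C$-algebras, by Popescu's theorem. Let $R_1=C_1\otimes_CR$. By continuity, $\chi$ is nonzero in $\SH^\flf(R_1)_\Lambda$, hence also in $\SH^{S^1,\flf}(R_1)_\Lambda$, whereas $i^*\chi=0$. As the complement of $i$ is empty, localization would make $i^*$ fully faithful.
\end{proof}

\begin{rem}
The ring $R$ has characteristic $p^2$. We do not know whether there is a counterexample among $\Fp$-schemes, or one in which both $Z$ and $S$ are regular.
\end{rem}

For motivic spaces, localization already fails at a perfect residue field.

\begin{prop}\label{prop:unstable}
Let $k$ be an algebraic closure of $\Fp$, and let $i$ be the inclusion of the closed point of $S=\Spec W(k)$. Then $j_\sharp j^*\to\id\to i_*i^*$ is not a cofiber sequence of endofunctors of $\bH^\flf(S)$.
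\end{prop}

\begin{proof}
Suppose that it is. The functor $i^*\gamma_*$ preserves bar constructions. It contracts $j_\sharp j^*\gamma^*X_+$, because a nonempty finite locally free scheme over a connected base is surjective. It follows that $i^*h(X)\to h(X_k)$ is a motivic equivalence for every $X\in\Sm_S$.

By \cite[Theorem 1.1, M7]{Vakil}, there is an isolated normal Cohen--Macaulay threefold singularity over $k$ with no flat deformation over $W_2(k)$. Its Henselization $Y$ is finite flat, say of degree $d$, over the Henselization $V$ of $\A^3_k$ at the origin. Let $\Gamma$ be a smooth projective curve over $S$ whose special fiber has gonality $>d$. For $X=\Gamma^n$ with $n$ large, we can choose a closed immersion $Y\hook V\times X_k$ over $V$.

Let $\mathcal Z$ be the sheaf on $\Sm_k$ of effective finite relative cycles of degree $d$ in $X_k$. It is $\A^1$-invariant, since a curve of gonality $\le d$ cannot dominate $\Gamma$. Every subsheaf of $\mathcal Z$ is then $\A^1$-invariant as well. So the degree $d$ parts of $i^*h(X)$ and $h(X_k)$ have the same image in $\mathcal Z$. In particular, $[Y]$ is the cycle of a correspondence $Y'$ pulled back along a map from $V$ to a smooth $S$-scheme.

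This map extends to the Henselization of $\A^3_S$, so $Y'$ lifts flatly to $W(k)$. But $Y'$ is flat over $V$ with the same generic fiber as $Y$, hence it is integral and birational to $Y$. As $Y$ is normal, $Y'\simeq Y$, a contradiction.
\end{proof}

\end{document}
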